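\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\g}{\gamma}
\newcommand{\la}{\lambda}
\newcommand{\HH}{\mathbb H}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathcal A}
\newcommand{\st}{\mathsf t}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}
\title{Pointwise regularity of Loewner curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For an arbitrary Loewner slit, we characterize the times at which the velocity is nonzero and the pointwise H\"older exponent exceeds one, and we give an exact formula for the exponent at these times. For a quasislit it equals the exponent of the half-order primitive of the driving function. In particular, the gain of half a derivative found by Wong and by Lind and Tran takes place at each time separately. The same estimates yield this gain, and its converse, in the Besov and Triebel--Lizorkin spaces of order $\beta>\frac12+\frac1p$. They also show that Gevrey classes are preserved in both directions.
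\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and results}

A \emph{slit} is a simple curve $\g:[0,T]\to\overline\HH$ that starts on the real line and otherwise lies in the upper half-plane $\HH$. We parametrize it by halfplane capacity, so that there are conformal maps $g_t:\HH\setminus\g[0,t]\to\HH$ with $g_t(z)=z+2t/z+O(z^{-2})$ at infinity. These maps solve the Loewner equation
$$\partial_tg_t(z)=\frac2{g_t(z)-\la(t)},\qquad g_0(z)=z,$$
with the continuous driving function $\la(t)=g_t(\g(t))$. We write $f_t=g_t^{-1}$. A \emph{reparametrization} of $\g$ is a curve $\eta$ with $\g=\eta\circ S$, where $S$ is an increasing homeomorphism.

Wong \cite{Wo} (for $\frac12<\beta\le2$) and Lind and Tran \cite{LT} (for $\beta>2$) proved that $\la\in C^\beta[0,T]$ implies $\g\in C^{\beta+1/2}(0,T]$, with a slightly weaker conclusion when $\beta+\frac12$ is an integer. Here we ask what determines the regularity of $\g$ at a single time, when nothing is assumed at other times.

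A function $\phi$ belongs to $C^a(x)$ if $\phi(t)=\Pi(t)+O(|t-x|^a)$ for some polynomial $\Pi$. Its \emph{pointwise exponent} is $h_\phi(x)=\sup\{a:\phi\in C^a(x)\}$. We call $x\in(0,T)$ a \emph{regular time} if $h_\g(x)>1$ and $\g'(x)\ne0$. The answer involves the half-order primitive
$$J\la(t)=\int_0^t\frac{\la(u)}{\sqrt{t-u}}\,du$$
and an exponent that detects whether the curve runs back along itself:
\begin{align*}
V_N(x,r)&=\sup\{|\g(t)-f_t(\la(t)+iy)|:\ |t-x|\le r,\ 0<y\le r^N\},\\
b(x)&=\sup\{a:\ V_N(x,r)=O(r^a)\text{ for some }N\}.
\end{align*}
The second quantity matters only for rather wild curves. Indeed $b\equiv\infty$ as soon as $|\g(t)-f_t(\la(t)+iy)|\le Cy^c$ for $y\le 1$ and some $c>0$. This holds for every \emph{quasislit}, that is, for the image of $[0,i]$ under a quasiconformal self-map of $\HH$ fixing $\infty$. Hence it holds whenever $\|\la\|_{C^{1/2}}<4$ \cite{MR,Li}.

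\begin{theorem}\label{t:main}
Let $\g$ be any slit, let $x\in(0,T)$, and put
$$H(x)=\min\{h_{J\la}(x),\ 2h_\la(x),\ b(x)\}.$$
Then $x$ is regular if and only if $H(x)>1$, and in that case
$$h_\g(x)=H(x).$$
Moreover, if some reparametrization $\eta$ belongs to $C^\alpha(S(x))$ with $\alpha>1$ and $\eta'(S(x))\ne0$, then $x$ is regular and $h_\g(x)\ge\alpha$.
\end{theorem}

None of the three terms can be omitted (Section \ref{s:ex}). When $b(x)=\infty$, the theorem says that $x$ is regular exactly when $h_\la(x)>\frac12$, and it implies
$$h_\la(x)+\tfrac12\le h_\g(x)\le2h_\la(x).$$
Every finite value in this range occurs. Part (i) of the next statement is the theorem of Wong and Lind--Tran with smoothness assumed at one point only.

\begin{corollary}\label{c:point}
{\rm(i)} Suppose that $\la\in C^\beta(x)$ with $\beta>\frac12$ and that $b(x)>\beta+\frac12$. Then $\g'(x)\neq0$, and $\g\in C^{\beta+1/2}(x)$ if $\beta+\frac12\notin\mathbb N$. If $\beta+\frac12\in\mathbb N$, the same holds with an extra factor $\log\frac1{|t-x|}$ in the remainder.

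{\rm(ii)} For a quasislit, $x$ is regular if and only if $h_{J\la}(x)>1$, and then $h_\g(x)=h_{J\la}(x)$.
\end{corollary}

Because our estimates hold point by point, they can be integrated in $x$. Let $\A^\beta_{p,q}$ denote either the Besov space $B^\beta_{p,q}$ or, for $p<\infty$, the Triebel--Lizorkin space $F^\beta_{p,q}$. Membership in a space on an open interval is always meant locally.

\begin{theorem}\label{t:besov}
Let $1\le p,q\le\infty$ and $\beta>\frac12+\frac1p$. For a slit $\g$ and an open interval $I\subset(0,T)$, the following are equivalent:
\begin{enumerate}
\item[(i)] $\la\in\A^\beta_{p,q}$ on $I$;
\item[(ii)] $\g\in\A^{\beta+1/2}_{p,q}$ and $\g'\ne0$ on $I$;
\item[(iii)] some reparametrization satisfies $\eta\in\A^{\beta+1/2}_{p,q}$ and $\eta'\ne0$ on $S(I)$.
\end{enumerate}
\end{theorem}

The case $p=q=\infty$ contains the main theorem of \cite{LT} and its converse. The case $F^\beta_{p,2}=H^{\beta,p}$ covers the Sobolev spaces. For instance, when $1<p<\infty$, the arc $\g(I)$ has curvature locally in $L^p$ if and only if $\la\in H^{3/2,p}$ on $I$. For $\frac12<\beta<\frac12+\frac1p$ the gain of half a derivative fails. We do not treat the borderline $\beta=\frac12+\frac1p$.

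Finally, let $(m_n)$ be a log-convex sequence with $m_0=1\le m_1$, $m_n^{1/n}\to\infty$ and $m_{j+k}\le C^{j+k}m_jm_k$. The Denjoy--Carleman class $\mathcal C^m$ consists of the smooth functions that locally satisfy $|\phi^{(n)}|\le B^{n+1}n!\,m_n$ for some $B$ and all $n$. The choice $m_n=(n!)^a$, $a>0$, gives the Gevrey classes, and quasianalytic classes are allowed.

\begin{theorem}\label{t:carleman}
Statements {\rm(i)--(iii)} of Theorem \ref{t:besov} remain equivalent when $\A^\beta_{p,q}$ and $\A^{\beta+1/2}_{p,q}$ are both replaced by $\mathcal C^m$.
\end{theorem}

The main tool is the approximation
$$\g\approx\frac{\g'(x)}{2i}\,J\la+(\text{a holomorphic function})$$
on a short interval around $x$; Theorem \ref{t:quant} is the quantitative version. To obtain it, we compare the backward Loewner flow of $\la$ with that of its best polynomial approximation on the interval. The latter flow is holomorphic in time, and the earlier part of the slit, however rough, enters only through a conformal map. In the other direction, we replace a short piece of the slit by an analytic arc and estimate the resulting change of the driving function.

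Section \ref{s:prelim} collects standard facts. The two comparisons are carried out in Sections \ref{s:flow} and \ref{s:arc}. Theorem \ref{t:main} and its corollary are proved in Section \ref{s:point}, Theorem \ref{t:besov} in Section \ref{s:besov}, and Theorem \ref{t:carleman} in Section \ref{s:carleman}. Section \ref{s:ex} contains four examples on sharpness.

\medskip
\noindent{\bf Remark.} Earle and Epstein \cite{EE} showed that $C^n$ slits have $C^{n-1}$ driving functions, and the real analytic analogue of Theorem \ref{t:carleman} is due to \cite{EE} and \cite{LT}. Rohde and Wang \cite{RW} proved that $C^{\beta+1/2}$ slits have $C^\beta$ driving functions for $\frac12<\beta\le\frac32$, up to a logarithm at $\beta=1$ and $\beta=\frac32$, and left higher orders as a conjecture. On the borderline, Wang \cite{Wa} showed that the loops of finite Loewner energy are the Weil--Petersson curves, which Bishop \cite{Bi} characterized by $H^{3/2}$ regularity.

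Several ideas below come from earlier work. The quasiconformal variation in Lemma \ref{l:arc} is that of \cite{EE}. Driving functions of nearby slits are compared in \cite{LMR}, and nearby backward flows in \cite{Wo,JVRW}. The distance appearing in $V_N$ is related to bottlenecks of the curve in \cite{JV}. Theorem \ref{t:quant} is in the spirit of Bony's paralinearization \cite{Bo}. That a fractional primitive may gain more than its order at a point is familiar from the theory of chirps \cite{JM}.

\section{Preliminaries}\label{s:prelim}

\subsection{Notation}
We write $\D(x,r)$ for an open disc. The letters $C,c$ denote positive constants that do not depend on the scale $r$, which is always assumed small. When a hypothesis holds uniformly for $x$ in a compact subset of $(0,T)$, our proofs give constants that are uniform on that set. Put
$$E_N(\phi;x,r)=\inf_{\deg\Pi<N}\ \sup_{|t-x|\le r}|\phi(t)-\Pi(t)|.$$
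For real $\phi$ we take $\Pi$ real. We often use that a polynomial of degree $<N$ which is bounded by $\delta$ on $[x-r,x+r]$ is bounded by $C(N,k)\delta$ on $\D(x,kr)$.

Given $\delta=\delta(r)$, we say that $\phi$ is \emph{$\delta$-analytic at $(x,r)$} if there is a holomorphic function $U$ on $\D(x,cr)$ with
$$|U|\le C\ \text{ on }\D(x,cr),\qquad|\phi-U|\le C\delta\ \text{ on }(x-cr,x+cr).$$

\subsection{Loewner equation}
Fix $t$ and $y>0$. The backward flow is the solution of
\begin{equation}\label{e:back}
w'(u)=\frac{-2}{w(u)-\la(t-u)},\qquad w(0)=\la(t)+iy.
\end{equation}
It satisfies $f_t(\la(t)+iy)=f_{t-u}(w(u))$. Write $w(u)-\la(t-u)=X+iY$. Since $\re w'$ and $X$ have opposite signs, $\re w(u)$ stays in the range of $\la$ on $[t-u,t]$. Thus
\begin{equation}\label{e:XY}
|X(u)|\le\operatorname*{osc}_{[t-u,t]}\la,\qquad Y'=\frac{2Y}{X^2+Y^2},\qquad y^2\le Y^2\le y^2+4u.
\end{equation}
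The following estimate is essentially contained in \cite{RTZ} and \cite[Lemma 2.2]{LT}.

\begin{lemma}\label{l:tip}
If $\la\in C^{1/2+\kappa}$ on an open interval $I\subset(0,T)$, with $\kappa>0$, then $|\g(t)-f_t(\la(t)+iy)|\le Cy$, locally uniformly for $t\in I$.
\end{lemma}

\begin{proof}
Choose $u_1>0$ so that $\|\la\|_{C^{1/2}}\le1$ on $[t-u_1,t]$. For $u\le u_1$ we have $X^2\le u$, so $(Y^2)'\ge3$ as long as $Y^2\ge3u$. Hence $Y^2\ge y^2+3u>X^2$, and
$$|\partial_yw(u_1)|=\exp\int_0^{u_1}\re\frac2{(X+iY)^2}\,du\le1.$$
Since $f_{t-u_1}(z)-z$ is bounded, $|f_{t-u_1}'|\le Cu_1^{-1/2}$ at $w(u_1)$. Integrating in $y$ gives the bound $Cu_1^{-1/2}y$.
\end{proof}

For a quasislit, $\la\in C^{1/2}[0,T]$ by \cite{MR}. Also, each $f_t$ is a composition of a vertical slit map with two quasiconformal self-maps of $\HH$. These have uniformly bounded dilatation and are uniformly bounded on bounded sets. So the $f_t$ are uniformly H\"older continuous on bounded sets, and $b\equiv\infty$.

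We need two classical facts. Let $g$ be the normalized map onto $\HH$ of the complement of a hull contained in $\D(0,R_0)$, and let $\Gamma\subset\D(0,R_0)$ be a curve in this complement that ends on its boundary. The Beurling estimate \cite[Section 3.8]{L} states that
\begin{equation}\label{e:beurling}
\diam g(\Gamma)\le C(R_0)\sqrt{\diam\Gamma}.
\end{equation}
In particular, $\im g(z)$ is at most a constant times the square root of the distance from $z\in\D(0,R_0)$ to the boundary. The Gehring--Hayman theorem \cite[Theorem 4.20]{P} states that the hyperbolic geodesic with the same ends as $\Gamma$ has diameter at most $C\diam\Gamma$.

\subsection{Approximation lemmas}

\begin{lemma}\label{l:approx}
{\rm(i)} If $E_N(\phi;x,r)=O(r^a)$ for some $N$ and some $a>0$, then $\phi\in C^a(x)$, with an extra logarithm in the remainder when $a\in\mathbb N$.

{\rm(ii)} Suppose that $\phi$ is $\delta(r)$-analytic at $(x,r)$ for all small $r$. Given $N$ and $\theta\in(0,1)$, there is $N'$ such that
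$$E_{N'}(\phi;x,r)\le C(\delta(\rho)+\rho^N),\qquad\rho=r^\theta.$$
In particular, $h_\phi(x)\ge a$ if $\delta(r)=r^a$.
\end{lemma}

\begin{proof}
(i) Let $\sum_kc_{j,k}(t-x)^k$ be a best approximation for $r=2^{-j}$. Then $|c_{j+1,k}-c_{j,k}|\le C2^{j(k-a)}$. For $k<a$ this gives a limit $c_k$ with $|c_{j,k}-c_k|\le C2^{j(k-a)}$. For $k>a$ it gives $|c_{j,k}|\le C2^{j(k-a)}$, and for $k=a$ it gives $|c_{j,k}|\le Cj$. Take $\Pi=\sum_{k<a}c_k(t-x)^k$.

(ii) Replace the holomorphic function on $\D(x,c\rho)$ by its Taylor polynomial of degree $N'-1$. The error on $[x-r,x+r]$ is $O((r/\rho)^{N'})$.
\end{proof}

\begin{lemma}\label{l:J}
{\rm(i)} If $\la\in C^\beta(x)$ with $\beta>0$, then $E_N(J\la;x,r)=O(r^{\beta+1/2})$ for $N>\beta+\frac12$. Hence $h_{J\la}(x)\ge h_\la(x)+\frac12$ when $h_\la(x)>0$.

{\rm(ii)} If $\la\in C^{1/2}[0,T]$, then $h_{J\la}(x)\le2h_\la(x)$.
\end{lemma}

\begin{proof}
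(i) Since $J$ maps polynomials to functions that are analytic on $(0,T)$, we may assume $|\la(u)|\le C|u-x|^\beta$. Let $|t-x|\le r$. The part of $J\la(t)$ coming from $[x-2r,t]$ is $O(r^{\beta+1/2})$. The rest has $N$th derivative $O(r^{\beta+1/2-N})$.

(ii) Since $h_\la(x)\ge\frac12$, it suffices to show that $J\la=\Pi+O(|t-x|^a)$ with $a>1$ implies $h_\la(x)\ge a/2$. Let $\phi_2=(J\la-\Pi)\mathbf 1_{[x-r,x+r]}$ and $\phi_1=J\la-\phi_2$. Let $\chi_\rho$ be a standard mollifier of width $\rho=r^a$. As $(JJ\la)'=\pi\la$, on $(x-r/4,x+r/4)$ we have
$$\pi\,\la*\chi_\rho=(J\phi_1)'*\chi_\rho+\phi_2*(t_+^{-1/2}*\chi_\rho').$$
The last kernel has $L^1$ norm $C\rho^{-1/2}$, so the last term is $O(r^{a/2})$. So is $\la-\la*\chi_\rho$. Finally,
$$J\phi_1(t)=J\Pi(t)+\int_0^{x-r}(J\la-\Pi)(u)(t-u)^{-1/2}du$$
is holomorphic on $\D(x,r/2)$, with derivative bounded independently of $r$. Thus $\la$ is $r^{a/2}$-analytic at $(x,r)$.
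\end{proof}

\section{Properties of the backward flow}\label{s:flow}

We begin at unit scale. The point of the first lemma is that the perturbation $e$ is controlled in the supremum norm only.

\begin{lemma}\label{l:lin}
There is an absolute constant $\e_0>0$ with the following property. Let $P$ be holomorphic on $\D(0,40)$ and real on the real axis, with $|P|\le\e\le\e_0$. Then there are holomorphic functions
$$\Theta(\tau)=\tau+O(\e),\qquad K(\tau,\sigma)=\frac1{2i}+O(\e)\qquad(|\tau|<\tfrac12,\ |\sigma|<3)$$
such that the following holds. Let $\la=P+e$ be real and continuous on $[-1,1]$, and suppose that
$$|e|\le\omega,\qquad0<y\le\omega\le1,\qquad\omega L\le\e_0,\quad\text{where }L=1+\log(1/y).$$
Then for real $|\tau|\le\frac14$, the solution of \eqref{e:back} with $t=\tau$ satisfies
\begin{equation}\label{e:lin}
-\frac{w(1+\tau)^2}4-1=\Theta(\tau)+\int_{-1}^\tau K(\tau,\sqrt{\tau-t})\,\frac{e(t)\,dt}{\sqrt{\tau-t}}+O(\omega^2L^2).
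\end{equation}
All implied constants are absolute.
\end{lemma}

\begin{proof}
\emph{Step 1: the flow of $P$.} We solve $Z'=-2/Z+P'(\tau-u)$, $Z(0)=0$, by taking $Z$ as the independent variable:
$$\frac{du}{dZ}=\frac{-Z}{2-ZP'(\tau-u)},\qquad u(0)=0.$$
For small $\e$, Picard iteration is a contraction on the holomorphic functions of $|\tau|<1$, $|Z|<10$ that are bounded by $30$. The solution is $u=-\frac14Z^2(1+O(\e|Z|))$. It has a holomorphic square root $\sigma=\frac Z{2i}(1+O(\e|Z|))$, which we invert to get a holomorphic function
$$Z(\tau,\sigma)=2i\sigma(1+O(\e|\sigma|)),\qquad|\tau|<1,\ |\sigma|<4.$$
Define
$$m(\tau,\sigma)=\sigma\exp\int_0^\sigma\Big(\frac{-4\xi}{Z(\tau,\xi)^2}-\frac1\xi\Big)d\xi=\sigma(1+O(\e)).$$
Now fix a real $\tau$, and regard $Z$ and $m$ as functions of $u=\sigma^2>0$. Then $w_0=Z+P(\tau-u)$ satisfies $w_0'=-2/Z$, and $m'=-2m/Z^2$. For small $\e$,
\begin{equation}\label{e:mZ}
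|Z|\ge\sqrt u,\qquad0.9\sqrt u\le|m|\le1.1\sqrt u,\qquad|2m/Z^2|\le u^{-1/2}.
\end{equation}
Writing $e=e(\tau-u)$, put $\Delta=w-w_0=X+iY+e-Z$.

\emph{Step 2: short times.} Let $a=\omega\sqrt L$ and $u_0=Ba^2$, where $B\ge62^2$ is an absolute constant fixed in Step 3. Since $u_0\le B\e_0\omega$, we can choose $\e_0$ so small that $y^2+4u_0\le1$, that $P$ oscillates by at most $\omega$ on $[\tau-u_0,\tau]$, and that $|Z(u_0)-2i\sqrt{u_0}|\le\omega$. By \eqref{e:XY}, on $[0,u_0]$ we have $|X|\le3\omega$ and $Y\le1$, and so $(Y+9\omega^2/Y)Y'\ge2$. Integration gives
$$4u_0-18\omega^2L\le Y(u_0)^2\le4u_0+\omega^2.$$
Hence $|Y(u_0)-2\sqrt{u_0}|\le9a$ and $|\Delta(u_0)|\le14a$.

\emph{Step 3: later times.} From $\Delta'=2/Z-2/(Z+\Delta-e)$ we obtain
\begin{equation}\label{e:mD}
(m\Delta)'=-\frac{2m}{Z^2}\,e-\frac{2m(\Delta-e)^2}{Z^2(Z+\Delta-e)}.
\end{equation}
As long as $u\ge u_0$ and $|\Delta|\le30a$, we have $|\Delta-e|\le|Z|/2$. The last term is then at most $C_0a^2/u$ in modulus, with $C_0$ independent of $B$. By \eqref{e:mZ},
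$$0.9\sqrt u\,|\Delta(u)|\le16a\sqrt{u_0}+2\omega\sqrt u+C_0a^2\log\frac u{u_0}\le\Big(18+\frac{C_0}{\sqrt B}\Big)a\sqrt u.$$
For large $B$ this gives $|\Delta(u)|<30a$. By continuity the bound persists on all of $[u_0,1+\tau]$.

Integrate \eqref{e:mD} over this interval. The initial value $m\Delta(u_0)$ and the integral of $2me/Z^2$ over $[0,u_0]$ are $O(a^2)$. The last term contributes $O(a^2L)$. Therefore
$$(m\Delta)(1+\tau)=-\int_0^{1+\tau}\frac{2m}{Z^2}\,e(\tau-u)\,du+O(\omega^2L^2).$$
Finally $w_0(1+\tau)=G(\tau):=P(-1)+Z(\tau,\sqrt{1+\tau})$. Expanding $(G+\Delta)^2$ gives \eqref{e:lin} with
$$\Theta=-\frac{G^2}4-1,\qquad K(\tau,\sigma)=\frac{G(\tau)}{m(\tau,\sqrt{1+\tau})}\cdot\frac{\sigma\,m(\tau,\sigma)}{Z(\tau,\sigma)^2}.$$
The two factors of $K$ are $2i+O(\e)$ and $-\frac14+O(\e)$.
\end{proof}

For the rest of this section we fix $x\in(0,T)$ and assume that, for some $M$ and some $0<\kappa\le\frac12$,
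\begin{equation}\label{e:hyp}
|\la(t)-\la(x)|\le M|t-x|^{1/2+\kappa},\qquad0\le t\le T.
\end{equation}
The part of the slit before time $x-r$ enters through the univalent function
$$F_r(\zeta)=f_{x-r}\big(\la(x)+2i\sqrt{r+\zeta}\big),\qquad|\zeta|<r.$$

\begin{lemma}\label{l:past}
There are complex numbers $z_x$ and $A_x\ne0$ such that $F_r(0)=z_x+O(r^{1+\kappa})$, and $F_r'=A_x+O(r^\kappa)$ on $\D(0,r/2)$.
\end{lemma}

\begin{proof}
Put $d=\la(x-r)-\la(x)$. The equation $\partial_tf_t(z)=-2f_t'(z)/(z-\la(t))$ becomes
$$\partial_rF_r=\nu_rF_r',\qquad\nu_r(\zeta)=\frac{-d}{2i\sqrt{r+\zeta}-d}.$$
On $\D(0,3r/4)$ the denominator has imaginary part at least $\sqrt r$, so $|\nu_r|\le Mr^\kappa$. By the estimates of Cauchy and Koebe,
$$\partial_r\log F_r'=\nu_r'+\nu_rF_r''/F_r'=O(r^{\kappa-1})\quad\text{on }\D(0,2r/3).$$
Hence $F_r'(0)=A_x+O(r^\kappa)$ with $A_x\ne0$. Then $\partial_rF_r(0)=O(r^\kappa)$, which gives the first claim. Cauchy's estimate also gives $\partial_r(F_r''/F_r')=O(r^{\kappa-2})$ on $\D(0,r/2)$. Integrating over $[r,x/2]$ with $\zeta$ fixed, we get $F_r''/F_r'=O(r^{\kappa-1})$ on $\D(0,r/2)$. The second claim follows.
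\end{proof}

\begin{proposition}\label{p:scale}
Assume \eqref{e:hyp}, let $N\ge2$, and put $\g_r(t)=f_t(\la(t)+ir^N)$. Then
\begin{equation}\label{e:first}
\g_r(t)=z_x+A_x(t-x)+O(r^{1+\kappa}),\qquad|t-x|\le r/4.
\end{equation}
Moreover $\g_r-\frac{A_x}{2i}J\la$ is $\delta$-analytic at $(x,r)$, with
$$\delta=r^\kappa E_N(J\la;x,r)+E_N(\la;x,r)^2\log^2r+r^N.$$
\end{proposition}

\begin{proof}
Adding a constant to $\la$ translates the slit and adds a multiple of $\sqrt t$ to $J\la$. So we may assume $\la(x)=0$. Let $\la_r(\tau)=r^{-1/2}\la(x+r\tau)$, let $P$ be its best approximation of degree $<N$ on $[-1,1]$, and let $e=\la_r-P$. By \eqref{e:hyp}, Lemma \ref{l:lin} applies to $\la_r$ for small $r$, with
$$\e=Cr^\kappa,\qquad y=r^{N-1/2},\qquad\omega=r^{-1/2}E_N(\la;x,r)+y\le\e,$$
and $L\le C|\log r|$. Denote the integral in \eqref{e:lin} by $v(\tau)$. By scaling,
\begin{equation}\label{e:gr}
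\g_r(x+r\tau)=F_r\big(r\,[\Theta(\tau)+v(\tau)+O(\omega^2L^2)]\big),\qquad|\tau|\le\tfrac14.
\end{equation}
The bracket is $\tau+O(\e)$, so Lemma \ref{l:past} gives \eqref{e:first}.

Next we relate $j(\tau)=\int_{-1}^\tau e(t)(\tau-t)^{-1/2}dt$ to $J\la$. For $\tau\in[-1,1]$,
$$r^{-1}J\la(x+r\tau)=j(\tau)+j_0(\tau),\qquad j_0(\tau)=\int_{-x/r}^{-1}\frac{\la_r(t)\,dt}{\sqrt{\tau-t}}+\int_{-1}^\tau\frac{P(t)\,dt}{\sqrt{\tau-t}}.$$
The function $j_0$ is holomorphic on the unit disc, and there it equals $l+O(\e)$ for an affine function $l$. To see this, subtract from the kernel of the first integral its first-order Taylor polynomial in $\tau$. What remains is $O(|t|^{-5/2})$ for $t\le-2$ and $O(|t+1|^{-1/2})$ for $-2<t<-1$, while $|\la_r(t)|\le Mr^\kappa|t|^{1/2+\kappa}$.

Write $r^{-1}J\la(x+r\tau)=\Pi(\tau)+\psi(\tau)$, where $\Pi$ is the best approximation of degree $<N$ on $[-1,1]$. Then $|\psi|\le\omega':=r^{-1}E_N(J\la;x,r)$. Since $j=O(\e)$, we have $\omega'=O(\e)$ and $\Pi-l=O(\e)$ on $[-1,1]$, and hence $\Pi-l=O(\e)$ on the unit disc. Thus
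\begin{equation}\label{e:j}
j=\Psi+\psi,\qquad\text{where }\Psi=\Pi-j_0\text{ is holomorphic and }O(\e)\text{ on }\D(0,1).
\end{equation}

Expand $K=\frac1{2i}+\sum_{k\ge0}a_k(\tau)\sigma^k$, where $|a_k|\le C\e3^{-k}$. By Fubini's theorem and Euler's beta integral,
$$v(\tau)=\Big(\frac1{2i}+a_0(\tau)\Big)j(\tau)+\sum_{k\ge1}\frac{a_k(\tau)}{\mathrm B(\frac12,\frac k2)}\int_{-1}^\tau j(t)(\tau-t)^{k/2-1}dt,$$
and $1/\mathrm B(\frac12,\frac k2)=O(\sqrt k)$. Insert \eqref{e:j}. The terms containing $\Psi$, integrated along the segment $[-1,\tau]$, add up to a holomorphic function $\Theta_1=O(\e)$ on $\D(0,\frac12)$. The terms containing $\psi$ add up to $\frac1{2i}\psi+O(\e\omega')$. So \eqref{e:gr} and Lemma \ref{l:past} give
$$\g_r(x+r\tau)=F_r\big(r[\Theta+\Theta_1]\big)+\frac{A_x}{2i}\,r\psi+O(r\e\omega'+r\omega^2L^2).$$
The error is $O(\delta)$, and $r\psi=J\la(x+r\tau)-r\Pi$. The function $F_r(r[\Theta+\Theta_1])-\frac{A_x}{2i}r\Pi$ is holomorphic and bounded for $|\tau|<\frac14$, as required.
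\end{proof}

\begin{theorem}\label{t:quant}
Assume \eqref{e:hyp}, and put $R_x=\g-\frac{A_x}{2i}J\la$. For every $N\ge2$ and $\theta\in(0,1)$ there is $N'$ such that, with $\rho=r^\theta$,
$$E_{N'}(R_x;x,r)\le C\big(\rho^\kappa E_N(J\la;x,\rho)+E_N(\la;x,\rho)^2\log^2\rho+V_N(x,\rho)+\rho^N\big).$$
Consequently
\begin{equation}\label{e:hR}
h_{R_x}(x)\ge\min\{h_{J\la}(x)+\kappa,\ 2h_\la(x),\ b(x)\}.
\end{equation}
If $b(x)>1$, then $x$ is regular, $\g(x)=z_x$ and $\g'(x)=A_x$.
\end{theorem}

\begin{proof}
We have $|\g-\g_r|\le V_N(x,r)$ on $[x-r,x+r]$. Combine Proposition \ref{p:scale} with Lemma \ref{l:approx}. For \eqref{e:hR}, take $N$ large and $\theta$ close to $1$. The last assertion follows from \eqref{e:first}.
\end{proof}

When $b(x)>1$ we write $\g^\perp_x=\im(\g/\g'(x))$ for the normal component of $\g$. Since $J\la$ is real,
\begin{equation}\label{e:normal}
J\la=2\im\big(R_x/\g'(x)\big)-2\g^\perp_x.
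\end{equation}

\section{Slits close to an analytic arc}\label{s:arc}

Let $\eta$ be a reparametrization of $\g$. Put $\st=S^{-1}$ and $\ell=\la\circ\st$. We fix $x\in(0,T)$ and shift the parameter so that $S(x)=0$. Throughout this section we assume
\begin{equation}\label{e:eta}
|\eta(s)-\eta(0)-As|\le M|s|^{1+\kappa},\qquad A\ne0,\quad0<\kappa\le1.
\end{equation}
We use the coordinate $\zeta(z)=(z-\eta(0))/A$, and write $\Lambda_s=\{\eta(u):u\le s\}$.

Since $\eta$ is injective, there is $\rho_0>0$ such that the disc $\{|\zeta|<\rho_0\}$ lies in $\HH$ and every point $\eta(u)$ in this disc satisfies
\begin{equation}\label{e:cone}
|\zeta(\eta(u))-u|\le|u|/10.
\end{equation}
Choose $R_0$ so that $\D(0,R_0)$ contains this disc and the slit. Fix a polygonal path $\Gamma_0$ in $\HH\setminus\Lambda_0$ from $2iR_0$ to the point $z_*$ with $\zeta(z_*)=\rho_0/2$. It has positive distance from $\Lambda_0\cup\mathbb R$.

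If $\eta\in C^{1+\kappa}$ near $0$, then the same $\rho_0$, and the same path with a short segment added, can be used for all nearby base points. In that case the constants below are locally uniform in $x$.

\begin{lemma}\label{l:arc}
Let $r$ be small and $0<\delta\le|A|r/100$. Let $Q$ be holomorphic on $\D(0,4r)$, with $|Q'/A-1|\le1/100$ there and $|\eta-Q|\le\delta$ on $(-4r,4r)$. Then, with constants independent of $r$, $\delta$ and $Q$:

{\rm(i)} $\ell$ and $\st$ are $\sqrt\delta\,|\log\delta|$-analytic at $(0,r)$;

{\rm(ii)} $|\eta(s)-f_{\st(s)}(\ell(s)+iy)|\le C\delta$ for $|s|<r/8$ and $0<y\le\delta^{C_1}$.
\end{lemma}

\begin{proof}
For $|s|<r/8$ consider the comparison curve
$$\tilde\Lambda_s=\Lambda_{-r}\cup[\eta(-r),Q(-r)]\cup Q([-r,s]).$$
It need not be simple. Its Hausdorff distance from $\Lambda_s$ is at most $\delta$. The map $Q$ is univalent, and by \eqref{e:cone} the set $Q(\D(0,r/2))$ meets $\tilde\Lambda_s$ only in $Q((-r/2,s])$.

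Put $s_1=s+10\delta/|A|$ and $z_1=Q(s_1)$. Let $\Gamma$ consist of $\Gamma_0$, the segment from $z_*$ to $Q(r)$, and the arc $Q([s_1,r])$. Let $d(z)$ be the distance from $z$ to $\Lambda_s\cup\tilde\Lambda_s\cup\mathbb R$. By \eqref{e:cone} and the assumptions on $Q$, we have $d(z)\ge c|\zeta(z)|$ on the segment and $d(Q(v))\ge|A|(v-s)/2$ on the arc. So $\Gamma$ lies in the unbounded component $\Omega$ of $\HH\setminus(\Lambda_s\cup\tilde\Lambda_s)$, and
\begin{equation}\label{e:qh}
\int_\Gamma\frac{|dz|}{d(z)}\le C|\log\delta|.
\end{equation}
Let $\tilde g_s(z)=z+2\tilde\st(s)/z+\cdots$ map the unbounded component of $\HH\setminus\tilde\Lambda_s$ onto $\HH$. The point $Q(s)$ is a slit tip on the boundary of this component, and we set $\tilde\ell(s)=\tilde g_s(Q(s))$.

\emph{Step 1: $\tilde\ell$ and $\tilde\st$ extend to bounded holomorphic functions on $\D(0,r/8)$.} We follow \cite{EE}. Let $\chi$ be a real smooth function supported in $\D(0,r/2)$, with $\chi(0)=1$ and $|\nabla\chi|\le4/r$. For $s\in\D(0,r/8)$, the map $k_s(v)=v+s\chi(v)$ is a diffeomorphism of the plane. Its Beltrami coefficient $s\bar\partial\chi/(1+s\partial\chi)$ is holomorphic in $s$ and bounded by $\frac13$.

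Let $\Phi_s=Q\circ k_s\circ Q^{-1}$, extended by the identity. For real $s$ it maps $\tilde\Lambda_0$ onto $\tilde\Lambda_s$, tip to tip. Thus $W_s=\tilde g_s\circ\Phi_s\circ\tilde g_0^{-1}$, extended by reflection, is a quasiconformal map of the plane with
\begin{equation}\label{e:W}
W_s(\tilde\ell(0))=\tilde\ell(s),\qquad W_s(z)=z+\frac{2(\tilde\st(s)-\tilde\st(0))}z+\cdots.
\end{equation}
For complex $s$, let $\nu_s$ be the Beltrami coefficient of $\Phi_s\circ\tilde g_0^{-1}$ on $\HH$, and set $\nu_s(z)=\overline{\nu_{\bar s}(\bar z)}$ in the lower half-plane. Then $\nu_s$ is holomorphic in $s$, bounded by $\frac13$, and supported in $\D(0,CR_0)$. The homeomorphic solution of the Beltrami equation of the form $z+O(1/z)$ depends holomorphically on $s$ (see \cite{AB} or \cite[Section 5.7]{AIM}), and it equals $W_s$ for real $s$. Being conformal outside a fixed disc, it is uniformly bounded on bounded sets, and so is its $1/z$ coefficient. Now \eqref{e:W} defines the extensions.

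\emph{Step 2: comparison.} Fix a real $s$, and let $g=g_{\st(s)}$ and $\Delta=g-\tilde g_s$ on $\Omega$. Every point of $\partial\Omega$ is within $\delta$ of both $\Lambda_s\cup\mathbb R$ and $\tilde\Lambda_s\cup\mathbb R$. By \eqref{e:beurling} and the maximum principle, $|\im\Delta|\le C\sqrt\delta$ on $\Omega$. Hence $|\Delta'(z)|\le C\sqrt\delta/d(z)$.

By reflection, $\Delta$ is holomorphic for $|z|>R_0$, where it has the same bound on its imaginary part and vanishes at infinity. So $\Delta(2iR_0)$ and the coefficient $2(\st(s)-\tilde\st(s))$ of $1/z$ are $O(\sqrt\delta)$. By \eqref{e:qh}, $|\Delta(z_1)|\le C\sqrt\delta\,|\log\delta|$.

The segment $[z_1,\eta(s_1)]$, followed by the arc $\eta((s,s_1])$, joins $z_1$ to $\eta(s)$ in $\HH\setminus\Lambda_s$ and has diameter $O(\delta)$. So $|g(z_1)-\ell(s)|\le C\sqrt\delta$ by \eqref{e:beurling}. The arc $Q((s,s_1])$ likewise gives $|\tilde g_s(z_1)-\tilde\ell(s)|\le C\sqrt\delta$. This proves (i).

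\emph{Step 3: proof of {\rm(ii)}.} Harnack's inequality and \eqref{e:qh} give $\im g(z_1)\ge\delta^{C_1}$. For $y\le\delta^{C_1}$, the geodesic of $\HH$ from $\ell(s)$ to $g(z_1)$ therefore contains a point $\ell(s)+\xi+iy$ with $\xi\in[-y,y]$. By the Gehring--Hayman theorem, $f_{\st(s)}$ maps this point to within $C\delta$ of the boundary point $\eta(s)$. By Koebe's distortion theorem the same is true of $\ell(s)+iy$.
\end{proof}

To pass from $\ell$ to $\la$ we need a lower bound for the growth of capacity.

\begin{lemma}\label{l:cap}
For every $\e\in(0,\frac12)$ we have $|S(t)|\le C_\e|t-x|^{1-\e}$. Moreover
$$|\la(t)-\la(x)|\le C|t-x|^{1/2+\kappa/4}.$$
\end{lemma}

\begin{proof}
Let $s'<s$ be small, with one of them equal to $0$, and let $v=(s+s')/2$. Then $|u|\le2|u-v|$ for $u\le s'$ and for $u=s$. By \eqref{e:eta} and \eqref{e:cone}, there is $\rho_1=\rho_1(\e)<\rho_0/2$ such that $|\zeta(\eta(u))-u|\le\e|u-v|$ for these $u$ whenever $|\zeta(\eta(u))|<2\rho_1$. So $\Lambda_{s'}$ avoids the sector
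$$0<|\zeta-v|<\rho_1,\qquad|\arg(\zeta-v)|<\pi(1-\e).$$
The point $\eta(s)$ lies in this sector, within angle $\pi/6$ of its axis, at distance comparable to $s-s'$ from its vertex.

The positive harmonic function $\im g_{\st(s')}$ is at least $c$ at $\zeta=v+\rho_1/2$, by Harnack's inequality along $\Gamma_0$ and the real $\zeta$-axis. Map the sector onto a half-disc by a power and apply Harnack's inequality again. This gives
$$\im g_{\st(s')}(\eta(s))\ge c(s-s')^{1/(2-2\e)}.$$
Since $\partial_t(\im g_t)^2\ge-4$, the square of the left side is at most $4(\st(s)-\st(s'))$. The first claim follows.

Next apply Lemma \ref{l:arc}(i) with $Q(s)=\eta(0)+As$ and $\delta=Cr^{1+\kappa}$. By Lemma \ref{l:approx}, $|\ell(s)-\ell(0)|\le C|s|^{1/2+\kappa/3}$. As $\la=\ell\circ S$, a small $\e$ gives the second claim.
\end{proof}

\section{Pointwise regularity of $\g$}\label{s:point}

\begin{proof}[Proof of Theorem \ref{t:main}]
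Exponents are taken at $x$ unless indicated otherwise. Suppose that $H>1$. Then $h_\la>\frac12$, so \eqref{e:hyp} holds for some $\kappa$. By Theorem \ref{t:quant}, $x$ is regular and $h_\g\ge\min\{h_{J\la},h_{R_x}\}\ge H$.

Now let $\eta$ be a reparametrization with $S(x)=0$ and $\eta(s)=Q(s)+O(|s|^\alpha)$, where $\alpha>1$ and $Q$ is a polynomial with $Q'(0)\ne0$. We claim that $H\ge\alpha$. Together with the first paragraph, this proves the last assertion of the theorem. Taking $\eta=\g$, it also shows that $H\ge h_\g>1$ at regular times, which completes the proof.

Apply Lemma \ref{l:arc} with this $Q$ and $\delta=Cr^\alpha$. Part (i) gives $h_\ell(0)\ge\alpha/2$. By Lemma \ref{l:cap}, times $|t-x|\le r$ correspond to parameters $|s|\le Cr^{1-\e}$. Part (ii), used at a scale comparable to $r^{1-\e}$, then gives $V_N(x,r)=O(r^{\alpha(1-\e)})$ for large $N$. Thus $b\ge\alpha$. Lemma \ref{l:cap} also gives $h_\la>\frac12$. By Lemma \ref{l:J},
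\begin{equation}\label{e:low}
\min\{h_{J\la},2h_\la\}\ge h_\la+\tfrac12>1.
\end{equation}
So $H>1$, the time $x$ is regular, and $h_\g\ge H$.

It follows that $S$ is differentiable at $x$. In particular $\g'(x)/Q'(0)=S'(x)$ is real. We also have $S=Q^{-1}\circ\g+O(|t-x|^\alpha)$ and $\la=\ell\circ S$, so
\begin{equation}\label{e:comp}
h_S\ge\min\{\alpha,H\},\qquad h_\la\ge\min\{\alpha/2,h_S\}.
\end{equation}

Suppose that $H<\alpha$. Then $H=\min\{h_{J\la},2h_\la\}$, and \eqref{e:low} and \eqref{e:comp} give $h_S\ge H>h_\la$. The second inequality in \eqref{e:comp} now forces $h_\la\ge\alpha/2$. Hence
$$h_{J\la}=H<\alpha\le\min\{2h_\la,b\},$$
and \eqref{e:hR} gives $h_{R_x}>H$. The real polynomial $Q^\perp=\im(Q/\g'(x))$ has derivative zero at $0$, so $h_{Q^\perp\circ S}\ge h_S+1$. Since $\g_x^\perp=Q^\perp\circ S+O(|t-x|^\alpha)$, the exponent of $\g^\perp_x$ also exceeds $H$. Then \eqref{e:normal} gives $h_{J\la}>H$, a contradiction.
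\end{proof}

\begin{proof}[Proof of Corollary \ref{c:point}]
In (i), Lemma \ref{l:J}(i) and \eqref{e:hR} give $h_{R_x}(x)>\beta+\frac12$. The claimed expansion holds for $J\la$ by Lemmas \ref{l:J}(i) and \ref{l:approx}(i), and so it holds for $\g$. In (ii) we have $b=\infty$, and $h_{J\la}\le2h_\la$ by Lemma \ref{l:J}(ii). Thus $H=h_{J\la}$.
\end{proof}

\section{Besov and Sobolev smoothness of $\g$}\label{s:besov}

In this section $\|\cdot\|_p$ is the $L^p$ norm in the variable $x$ over an arbitrary compact subinterval of $I$. We use three standard facts about the local spaces, for $1\le p,q\le\infty$; see \cite{Tr}.

\smallskip
(F1) $\A^\beta_{p,q}\subset B^\beta_{p,\infty}\subset B^{\beta'}_{p',\infty}$ if $\beta'\le\beta$ and $\beta'-1/p'\le\beta-1/p$. For $\beta>0$ not an integer, $B^\beta_{\infty,\infty}=C^\beta$.

\smallskip
(F2) $\la\in\A^\beta_{p,q}$ on $I$ if and only if $J\la\in\A^{\beta+1/2}_{p,q}$ on $I$. Indeed, up to a smoothing operator, $J$ is an elliptic pseudodifferential operator whose symbol is $\sqrt\pi\,(i\xi)^{-1/2}$ for large $|\xi|$.

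\smallskip
(F3) \cite[Theorems 3.5.1 and 5.2.1]{Tr} Let $N>\beta>1/p$, and in the $F$ case let also $\beta>1/q$. A continuous function $\phi$ belongs to $B^\beta_{p,q}$, respectively $F^\beta_{p,q}$, if and only if
$$\Big\|\,r^{-\beta}\|\mathcal E(x,r)\|_p\Big\|_{L^q(dr/r)},\qquad\text{respectively}\qquad\Big\|\,\|r^{-\beta}\mathcal E(x,r)\|_{L^q(dr/r)}\Big\|_p,$$
is finite for $\mathcal E=E_N(\phi;x,r)$ on each compact subinterval, with $r$ ranging over a small interval $(0,r_0)$.

\smallskip
Summing over dyadic $r$ shows that both expressions are finite for any $\mathcal E\ge0$ that is nondecreasing in $r$ and satisfies $\|\mathcal E(x,r)\|_p=O(r^a)$ with $a>\beta$.

\begin{lemma}\label{l:Lp}
Suppose that $\la\in C^{1/2+\kappa}$ on $I$, where $0<\kappa<\frac12$. Then $\g\in C^{1+\kappa}$ and $\g'\ne0$ on $I$. If in addition $\la\in B^\sigma_{p,\infty}$ with $\sigma>1/p$, then for all large $N$
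\begin{equation}\label{e:Lp}
\|E_N(R_x;x,r)\|_p=O(r^{\sigma+1/2+\kappa/2}),
\end{equation}
and $\g\in B^{\sigma+1/2}_{p,\infty}$.
\end{lemma}

\begin{proof}
Hypothesis \eqref{e:hyp} holds locally uniformly, and $V_N\le Cr^N$ by Lemma \ref{l:tip}. So the first claim follows from \eqref{e:first}.

For large $N$, (F2) and (F3) give $\|E_N(\la;x,\rho)\|_p=O(\rho^\sigma)$ and $\|E_N(J\la;x,\rho)\|_p=O(\rho^{\sigma+1/2})$. Also $E_N(\la;x,\rho)\le C\rho^{1/2+\kappa}$. The right side of the estimate in Theorem \ref{t:quant} therefore has norm $O(\rho^{\sigma+1/2+\kappa}\log^2\rho)$. Taking $\theta$ close to $1$ gives \eqref{e:Lp}. The last claim follows from (F3) and
\begin{equation}\label{e:triangle}
E_N(\g;x,r)\le CE_N(J\la;x,r)+E_N(R_x;x,r).
\end{equation}
\end{proof}

The next lemma reverses \eqref{e:triangle} and allows a change of parameter.

\begin{lemma}\label{l:reverse}
In addition to all hypotheses of Lemma \ref{l:Lp}, suppose that $\eta\in C^{1+\kappa}\cap B^{\sigma+1/2}_{p,\infty}$ and $\eta'\ne0$ on $S(I)$. Then for all large $N$, locally uniformly in $x$,
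$$E_{N^2}(J\la;x,r)\le CE_N(\eta;S(x),Cr)+\mathcal E(x,r),$$
where $\mathcal E$ is nondecreasing in $r$ and $\|\mathcal E(x,r)\|_p=O(r^{\sigma+1/2+\kappa/2})$.
\end{lemma}

\begin{proof}
By Lemma \ref{l:Lp}, $S$ is a $C^{1+\kappa}$ diffeomorphism on $I$. Let $C_2$ be four times a local bound for $S'$. Let $\Pi$ and $\Sigma$ be best approximations of degree $<N$ to $\g$ and $S$ on $|t-x|\le r$. Let $Q$ be one to $\eta$ on $|s-S(x)|\le C_2r$. On discs of radius comparable to $r$, each of these is within $O(r^{1+\kappa})$ of the first-order Taylor polynomial of the function it approximates. In particular
\begin{equation}\label{e:Q}
Q'=\eta'(S(x))+O(r^\kappa)\quad\text{on }\D(S(x),C_2r).
\end{equation}
So $Q$ is bi-Lipschitz on this disc, and $Q^{-1}\circ\Pi$ is holomorphic and bounded on $\D(x,r)$. On the real diameter,
$$|S-Q^{-1}\circ\Pi|\le C|Q\circ S-\Pi|\le CE_N(\eta;S(x),C_2r)+CE_N(\g;x,r).$$
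For one fixed $N>\sigma+\frac12$, the right side has norm $O(r^{\sigma+1/2})$. Lemma \ref{l:approx}(ii) then shows that, for all large $N$,
\begin{equation}\label{e:S}
\|E_N(S;x,r)\|_p=O(r^{\sigma+1/2-\kappa/2}).
\end{equation}

Now take such an $N$, and let $Q^\perp=\im(Q/\g'(x))$ on the real axis. Since $\eta'(S(x))/\g'(x)$ is real, \eqref{e:Q} gives $(Q^\perp)'=O(r^\kappa)$. Hence, for $|t-x|\le r$,
$$|\g_x^\perp-Q^\perp\circ\Sigma|\le CE_N(\eta;S(x),C_2r)+Cr^\kappa E_N(S;x,r).$$
The polynomial $Q^\perp\circ\Sigma$ has degree $<N^2$. By \eqref{e:normal}, the lemma holds with $\mathcal E=Cr^\kappa E_N(S;x,r)+CE_N(R_x;x,r)$, whose norm is controlled by \eqref{e:Lp} and \eqref{e:S}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:besov}]
Fix $\kappa>0$ with $4\kappa<\min\{1,\beta-\frac12-\frac1p\}$. Since $\beta+\frac12>1$, (F3) applies to $\A^{\beta+1/2}_{p,q}$.

Assume (i). By (F1), Lemma \ref{l:Lp} applies with $\sigma=\beta$. Then \eqref{e:Lp}, \eqref{e:triangle}, (F2) and (F3) give (ii). Clearly (ii) implies (iii).

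Assume (iii). Then $\eta\in C^{1+4\kappa}$, so $\la\in C^{1/2+\kappa}$ by the uniform version of Lemma \ref{l:cap}. We raise the regularity in finitely many steps. For $0\le j\le n$ put
$$\frac1{p_j}=\frac j{np},\qquad\beta_j=\frac12+\kappa+\frac jn\Big(\beta-\frac12-\kappa\Big),$$
where $n$ is so large that $\beta_{j+1}-\beta_j<\kappa/2$. Then $\frac12+\kappa\le\beta_j-1/p_j\le\beta-1/p$. By (F1), $\eta\in B^{\beta_j+1/2}_{p_j,\infty}$ for every $j$.

We claim that $\la\in B^{\beta_j}_{p_j,\infty}$ for every $j$. This is known for $j=0$. If it holds for $j$, then $\la\in B^{\beta_j}_{p_{j+1},\infty}$ and $\beta_j>1/p_{j+1}$. Apply Lemma \ref{l:reverse} with $(\beta_j,p_{j+1})$ in place of $(\sigma,p)$. Since $S$ is locally bi-Lipschitz, it gives $J\la\in B^{\beta_{j+1}+1/2}_{p_{j+1},\infty}$. The claim for $j+1$ follows from (F2).

Thus $\la\in B^\beta_{p,\infty}$. One more application of Lemma \ref{l:reverse}, with $\sigma=\beta$, and of (F3) gives $J\la\in\A^{\beta+1/2}_{p,q}$. By (F2), this is (i).
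\end{proof}

\section{Ultradifferentiability of $\g$}\label{s:carleman}

Put $\mu(r)=\min_nm_nr^n$. The class $\mathcal C^m$ can be described by holomorphic approximation with error $\mu$, and a loss of a power in this error is harmless. Arguments of this kind appear in \cite{Th}; we include a proof of the version we need. All bounds in this section are locally uniform in $x$.

\begin{lemma}\label{l:carl}
{\rm(i)} If $\phi\in\mathcal C^m$, then for each small $r$ there is a Taylor polynomial $\Pi$ of $\phi$ at $x$ such that $|\phi-\Pi|\le C\mu(Cr)$ on $[x-40r,x+40r]$ and
$$|\Pi(t)-\phi(x)-\phi'(x)(t-x)|\le Cr^2\quad\text{on }\D(x,40r).$$

{\rm(ii)} If $\phi$ is smooth and, for some $\theta>0$, is $\mu(Cr)^\theta$-analytic at $(x,r)$ for all $x$ and all small $r$, then $\phi\in\mathcal C^m$.
\end{lemma}

\begin{proof}
(i) Suppose $|\phi^{(k)}|\le B^{k+1}k!\,m_k$. Let $\rho=80Br$, and let $n$ minimize $m_n\rho^n$; for small $r$ we have $n\ge3$. Take the Taylor polynomial of degree $n-1$. The remainder is at most $B\mu(\rho)$. By log-convexity $m_k\rho^k\le m_2\rho^2$ for $2\le k\le n$, so the $k$th term is at most $2^{-k}Bm_2\rho^2$ on the disc.

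(ii) Let $U_r$ be the approximating functions. The two-constants theorem, applied in two half-discs, gives $|U_r-U_{r/2}|\le C\mu(Cr)^{\theta/2}$ on $\D(x,cr)$, with a smaller $c$. Fix an integer $j\ge2/\theta$. By the growth condition on $(m_n)$,
$$\mu(r)^{\theta/2}\le\big(m_{j(k+1)}r^{j(k+1)}\big)^{1/j}\le C^{k+1}m_kr^{k+1}\qquad(k\ge0).$$
Cauchy's estimate yields $|U_r^{(k)}(x)-U_{r/2}^{(k)}(x)|\le C^{k+1}k!\,m_kr$. Summing over $r=2^{-n}r_0$ gives $|U_r^{(k)}(x)|\le C^{k+1}k!\,m_k$ for these $r$.

It remains to see that $U_r^{(k)}(x)\to\phi^{(k)}(x)$. The difference between $U_r$ and the Taylor polynomial of $\phi$ of degree $2k+1$ is bounded on the disc and $O(r^{2k+2})$ on its real diameter. So it is $O(r^{k+1})$ on a smaller disc, and Cauchy's estimate finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:carleman}]
By Theorem \ref{t:besov}, each of the three statements implies that $\la$ and $\g$ are smooth on $I$ and that $\g'\ne0$ there.

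Assume (i), and take $\Pi$ from Lemma \ref{l:carl}(i) for $\phi=\la$. Apply Lemma \ref{l:lin} to $r^{-1/2}(\la(x+r\tau)-\la(x))$, with $P$ the same rescaling of $\Pi$, and with $\e=C\sqrt r$ and $\omega=y=Cr^{-1/2}\mu(Cr)$. As in \eqref{e:gr}, for $t=x+r\tau$ and $|\tau|\le\frac14$,
$$f_t(\la(t)+i\sqrt r\,y)=F_r(r\Theta(\tau))+O(r\omega).$$
By Lemma \ref{l:tip}, $\g$ is $\mu(Cr)$-analytic at $(x,r)$. So (ii) holds by Lemma \ref{l:carl}(ii), and (iii) follows trivially.

Assume (iii). Then $\ell$ and $\st$ are smooth and $\st'>0$. Apply Lemma \ref{l:arc} with the polynomial $Q$ that Lemma \ref{l:carl}(i) provides for $\eta$, and with $\delta=C\mu(Cr)$. It shows that $\ell$ and $\st$ are $\mu(Cr)^{1/3}$-analytic, so they belong to $\mathcal C^m$. For log-convex $(m_n)$, this class is closed under composition and under inversion of diffeomorphisms (theorems of Roumieu and Komatsu; see \cite{RS}). Hence $\la=\ell\circ\st^{-1}\in\mathcal C^m$.
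\end{proof}

\section{Examples}\label{s:ex}

In the first two examples $\la$ is continuous, vanishes on $[0,x]$, and is locally Lipschitz on $(x,T]$. Such a function generates a slit. Indeed, its restriction to $[t,T]$ does so for each $t>x$, and the hull generated by its restriction to $[x,t]$ shrinks to a point as $t\downarrow x$.

\subsection{Example 1: the terms $h_{J\la}$ and $2h_\la$}
Let $h>\frac12$, $d\ge1$ and $r_j=2^{-j}$. Let $\chi\ge0$ be a nonzero smooth function supported in $(0,1)$, and put
$$\la(x+t)=\sum_{j\ge1}r_j^h\,\chi\Big(\frac{t-r_j}{r_j^d}\Big).\quad\text{Then}\quad J\la(x+t)=\sum_{j\ge1}r_j^{h+d/2}\,(J\chi)\Big(\frac{t-r_j}{r_j^d}\Big).$$
The function $J\chi$ is bounded and nonnegative, vanishes on the negative axis, and is positive at $1$. So $h_\la(x)=h$ and $h_{J\la}(x)=h+d/2$.

We check that $b(x)=\infty$. Fix $n$. For $t\ge x+r^n$, the proof of Lemma \ref{l:tip} works with $u_1=cr^{2nd}$ and gives $|\g(t)-f_t(\la(t)+iy)|\le Cr^{-nd}y$. For $x\le t\le x+r^n$, \eqref{e:XY} shows that both points are images under $f_x(z)=\sqrt{z^2-4x}$ of points of modulus $O(r^{n/2}+y)$. For $x-r\le t<x$ their distance is $O(y^2)$. Hence $V_N(x,r)=O(r^{n/2})$ for large $N$.

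Theorem \ref{t:main} now gives
$$h_\g(x)=\min\{h+d/2,\ 2h\}.$$
Either term can be the smaller one, and every value in $[h+\frac12,2h]$ occurs.

\subsection{Example 2: the term $b$}
We construct a slit with $h_\la(x)=h_{J\la}(x)=\infty$ that is not differentiable at $x$. For large $j$ let $r_j=4^{-j}$, $y_j=(4r_j)^2$ and $\omega_j=r_j^j$. The driving function will be piecewise linear and bounded by $\omega_j$ on $[x+r_j,x+3r_j]$, and zero outside these intervals. On the $j$th interval we follow the forward solution $z(t)$ with $z(x+r_j)=iy_j$.

First let $\la$ jump between $\omega_j$ and $-\omega_j$, switching whenever $\re z$ is pushed to $-\omega_j/2$ or $\omega_j/2$. Then $|z-\la|\ge\omega_j/2$. So $z$ stays in $\HH$ up to time $x+2r_j$, and there are finitely many jumps. Replace the jumps, including the initial one, by linear pieces so steep that at time $x+2r_j$ we still have $z\in\HH$ and $|\re z|<\omega_j$. Next move $\la$ linearly and very fast until it meets $\re z$, and then hold it constant. The curve reaches $z$ within a further time $y_j^2/4$. Finally return $\la$ linearly to $0$.

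Thus $f_{x+r_j}(iy_j)=\g(t_j)$ for some $t_j\in[x+2r_j,x+3r_j]$. Here $F_r(\zeta)=2i\sqrt{x+\zeta}$, so $z_x=\g(x)$ and $A_x$ is the left derivative of $\g$ at $x$. By \eqref{e:first} with $N=2$ and $r=4r_j$,
$$\g(t_j)=\g(x)+A_xr_j+o(r_j).$$
Since $t_j-x\ge2r_j$, the curve is not differentiable at $x$.

\subsection{Example 3: the logarithm in Corollary \ref{c:point}}
Let $\la(t)=(x-t)_+^{n+1/2}$ with $n\ge1$ an integer. Then $b(x)=\infty$, and $h_{R_x}(x)>n+1$ by \eqref{e:hR}. For $t\downarrow0$,
$$(J\la)^{(n+1)}(x+t)=c_n\int_0^x\frac{u^{n+1/2}\,du}{(u+t)^{n+3/2}}=c_n\log\frac1t+O(1),\qquad c_n\ne0.$$
So the expansion of $\g(x+t)$ contains a nonzero multiple of $t^{n+1}\log t$, and $\g\notin C^{n+1}(x)$.

\subsection{Example 4: the thresholds}
Let $\la(t)=k\sqrt{(x-t)_+}$ with $0<k<4$. It generates a quasislit that spirals at time $x$ \cite{KNK,LMR}. Let $\xi\in\HH$ solve $\xi^2+k\xi+4=0$. Then $(k+\xi)\sqrt{x-t}$ solves the Loewner equation and meets $\la$ at time $x$, so it equals $g_t(\g(x))$. It follows that $|g_t'(\g(x))|=(1-t/x)^{\re(2/\xi^2)}$, where $\re(2/\xi^2)=k^2/16-\frac12$. By Koebe's theorem,
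$$|\g(x)-\g(t)|\ge c(x-t)^{1-k^2/16},\qquad t<x.$$
Here $H(x)=1$ but $h_\g(x)<1$. So the formula in Theorem \ref{t:main} does not extend to $H(x)=1$.

Now let $\frac12<\beta<\frac12+\frac1p$. Then $\la\in\A^\beta_{p,q}$, while functions in $\A^{\beta+1/2}_{p,q}$ are H\"older continuous of order $\beta+\frac12-\frac1p>0$. For $k$ close to $4$ we conclude that $\g\notin\A^{\beta+1/2}_{p,q}$. Thus the threshold $\frac12+\frac1p$ in Theorem \ref{t:besov} cannot be lowered.

\end{document}
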